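\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
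\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{The Image Variety of Six Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
The image variety consists of the pictures of $n$ unknown points taken by $m$ unknown pinhole cameras. We find minimal generators of its prime ideal for $n=6$, the first nontrivial number of points, and all $m$. The classical constraints suffice precisely when $m\leq 10$. Dually, we obtain scheme-theoretic equations for two views of any number of points, wherever the data contain a projective frame.
\end{abstract}

\maketitle

\section{Introduction}

Structure from motion is the task of recovering a scene and the cameras that observed it from the pictures alone. A basic question about this task is which polynomial relations the pictures must satisfy.

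We work over $\CC$. A \emph{scene} is a list of points $q_1,\ldots,q_n\in\PP^3$. It is observed by \emph{cameras} $A_1,\ldots,A_m$, which are $3\times4$-matrices of rank three \cite{HZ}. The $i$th \emph{view} is the list $(A_iq_1,\ldots,A_iq_n)$ of points in $\PP^2$. As the scene and the cameras vary, the views fill a dense subset of an irreducible variety
\[
\Gamma_{m,n}\,\subseteq\,(\PP^2)^{mn}.
\]
This is the \emph{image variety}. We write $I_{m,n}$ for its multihomogeneous prime ideal. That ideal is zero if $m=1$ or $n\leq 5$. So the first two infinite families are six points in $m$ views, and $n$ points in two views.

For known generic cameras, the relations among views were found in \cite{AST}. Agarwal, Duff, Lieblich and Thomas \cite{ADLT} arranged the varieties of multiview geometry into an atlas. The image variety is its last node, where both cameras and scene have been eliminated, and its ideal is left undetermined there. Alstad, Duff and Katzman \cite{ADK} solved the analogous problem for three flatland cameras $\PP^2\dashrightarrow\PP^1$. In that case the ideal is generated by maximal minors, as it is for point configurations on a hypersurface \cite{CMS}. For pinhole cameras, starting with two views, they ask for set-theoretic equations, scheme-theoretic equations and ideal generators.

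In both families the classical constraints are of two kinds. A matrix built from the views must have a kernel, and a kernel vector must satisfy a cubic equation. For two views, that vector is the fundamental matrix and the cubic is its determinant \cite{ALST,HZ}. For six points, see Quan \cite{Quan} and Schaffalitzky, Zisserman, Hartley and Torr \cite{SZHT}. The two settings are linked by Carlsson--Weinshall duality \cite{CW}.

We determine $I_{m,6}$ for every $m$. The classical constraints generate it for $m\leq10$. For $m=11$ there are $15\cdot5^{11}=732\,421\,875$ further minimal generators, of degrees $154$ to $165$. Each is an explicit $14\times14$-determinant. Copies of these determinants account for all missing generators when $m>11$.

Section~2 constructs the equations. In Section~3 we state and prove our main result, Theorem~\ref{thm:main}. The proof uses Kempf's method of pushing forward Koszul complexes \cite{Wey}, and it needs no machine computation. Section~4 treats two views. There we answer the scheme-theoretic question of \cite{ADK} on the open set where four point pairs form a frame in both images. We also show that the classical constraints do not generate $I_{2,n}$ for $n\geq15$. We do not obtain a full set of generators for $I_{2,n}$.

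\section{Four, Five and Eleven Cameras}

We start with one view of six points. Let $S=\CC[p_1,\ldots,p_6]$ be the polynomial ring in the coordinates of six vectors $p_j\in\CC^3$, and put $[jkl]=\det(p_j,p_k,p_l)$. The multilinear $\SL_3$-invariants form a space $V\subset S$ of dimension five. It is spanned by the ten products $[123][456],\ldots,[156][234]$. The points of $\PP(V)$ are the nonzero forms $F\in V$ up to scaling.

A \emph{frame} consists of four points in $\PP^2$, no three collinear. The standard frame is $e_1,e_2,e_3,e_4=e_1+e_2+e_3$. For $F\in V$ we set
\begin{equation}\label{eq:restrict}
F'(x,y)=F(e_1,e_2,e_3,e_4,x,y),\qquad
f(F)=\det\bigl(F'(e_a,e_b)\bigr)_{1\leq a,b\leq3}.
\end{equation}
By invariance, $F'$ determines $F$. Also, $F$ vanishes when three points coincide. Hence $F\mapsto F'$ is an isomorphism onto the five-dimensional space $V'$ of bilinear forms that vanish at $(e_1,e_1),\ldots,(e_4,e_4)$. The cubic $f$ is nonzero. It defines a threefold $\Sigma\subset\PP(V)$. The next fact is classical \cite{Quan,SZHT}.

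\begin{lem}\label{lem:classical}
The threefold $\Sigma$ is a Segre cubic; in particular, $f$ is irreducible. The views of a general scene are dense in a hypersurface $X_F=\{F=0\}$ of $(\PP^2)^6$, where $F\in\Sigma$ is irreducible. These forms $F$ are dense in $\Sigma$.
\end{lem}

\begin{proof}
For $\gamma_1,\ldots,\gamma_6\in\CC^2$ let $F_\gamma=\det(p_1\otimes\gamma_1,\ldots,p_6\otimes\gamma_6)\in V$. Each of the ten products has this form. So the five coordinates of $F_\gamma$ are linearly independent functions of $\gamma$, and they are a basis of the multilinear $\SL_2$-invariants. Such a basis parametrizes a Segre cubic \cite[Chapter~I]{DO}. For $\gamma_5\neq0$, the vectors $e_j\otimes\gamma_j$ with $j\leq4$ are dependent modulo $\CC^3\otimes\gamma_5$. Hence $F'_\gamma(x,\cdot)=0$ for some $x\neq0$, and that Segre cubic is $\Sigma$.

The factors of a form in $V$ are invariants, multilinear in disjoint sets of points. Thus the ten products are the only reducible points of $\PP(V)$.

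Given a general scene, let $\gamma_1,\ldots,\gamma_6$ be the rows of a $6\times2$-matrix whose columns span the kernel of $q=(q_1\cdots q_6)$. A matrix $(\lambda_1p_1\cdots\lambda_6p_6)$ has the form $Aq$ if and only if $\sum\lambda_jp_j\otimes\gamma_j=0$. So all views lie in $X_F$ for $F=F_\gamma$. Any five points extend to a point of $X_F$, and $F\neq0$. Therefore, at a general point of $X_F$, no five of the vectors $p_j\otimes\gamma_j$ are dependent. There all $\lambda_j$ are nonzero and the $p_j$ span $\CC^3$, so that point is a view.
\end{proof}

For $m$ views we use the ring $R=S^{\otimes m}$. We write $g^{(i)}$ for the copy of $g\in S$ in the $i$th factor. Consider the ideal
\begin{equation}\label{eq:P}
P\,=\,\bigcap_{F\in\Sigma}\langle F^{(1)},\ldots,F^{(m)}\rangle .
\end{equation}
The graded pieces of $(S/F)^{\otimes m}$ form vector bundles on $\PP(V)$. Hence it is enough to intersect over a dense subset of $\Sigma$. For irreducible $F$, the ideal on the right is the prime ideal of $X_F^m$. Lemma~\ref{lem:classical} now gives $I_{m,6}=P$.

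Let $Z$ be the $m\times5$-matrix of the map $V\to R^m$, $F\mapsto(F^{(1)},\ldots,F^{(m)})$. Its $5\times5$-minors involve five cameras each. They generate an ideal $\fd$. For a set $\alpha$ of four cameras, the signed maximal minors of the corresponding rows form the \emph{Cramer vector} $F_\alpha\in V\otimes R$. This gives the four-camera constraint $f(F_\alpha)$. More generally, if $T$ is the symmetric trilinear form with $T(F,F,F)=f(F)$, we get the polynomials
\begin{equation}\label{eq:cramer}
T(F_{\alpha_1},F_{\alpha_2},F_{\alpha_3}).
\end{equation}
Inserting Cramer vectors into a polarized constraint is a technique used in \cite{JKSW} for two points at a fixed distance. The \emph{classical ideal} $J$ is generated by $\fd$ and all polynomials (\ref{eq:cramer}).

\begin{prop}\label{prop:set}
The radical of $J$ is $P$.
\end{prop}

\begin{proof}
Modulo $\langle F^{(1)},\ldots,F^{(m)}\rangle$, the matrix $Z$ annihilates $F$. So its maximal minors vanish and each $F_\alpha$ is a multiple of $F$. This shows $J\subseteq P$. At a zero of $J$, the kernel of $Z$ is a point of $\Sigma$ or it contains a line of $\PP(V)$. In both cases it meets $\Sigma$, and so $P$ vanishes there.
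\end{proof}

We now construct the equations for eleven cameras. A \emph{net} is a subspace $U\subset V$ of dimension three, and a \emph{pencil} is one of dimension two. Fix a basis $F_1,F_2,F_3$ of a net $U$, and form the $14$-dimensional space
\[
W\,=\,V^3/\,\CC\cdot(F_1,F_2,F_3).
\]
For every $F\neq0$, the vectors $(F,0,0),(0,F,0),(0,0,F)$ span a subspace $W_F\subset W$ of dimension three. Choose $\omega\in\wedge^3W^*$ such that
\begin{equation}\label{eq:omega}
\omega\bigl((F,0,0),(0,F,0),(0,0,F)\bigr)\,=\,f(F).
\end{equation}
This is possible for any cubic $f$. Indeed, by linearity we may assume that $f=\ell_1\ell_2\ell_3$ is a product of linear forms. After a change of basis in $U$ we have $\ell_3(F_3)=0$. Then we take $\omega=(\ell_1,\mu,0)\wedge(0,\ell_2,\mu')\wedge(0,0,\ell_3)$, where $\mu(F_2)=-\ell_1(F_1)$ and $\mu'(F_3)=-\ell_2(F_2)$.

A \emph{syzygy} of the net is a vector $u\in S^3$ with $\sum u_aF_a=0$. It defines a linear map $\rho_u:W\to S$, $(G_1,G_2,G_3)\mapsto\sum u_aG_a$. Given cameras $i_1<\cdots<i_{11}$ and syzygies $u^1,\ldots,u^{11}$, we obtain the polynomial
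\begin{equation}\label{eq:new}
\omega\wedge\rho_{u^1}^{(i_1)}\wedge\cdots\wedge\rho_{u^{11}}^{(i_{11})}
\ \in\ \wedge^{14}W^*\otimes R\,\cong\,R .
\end{equation}
Modulo $\langle F^{(1)},\ldots,F^{(m)}\rangle$, its last eleven factors vanish on $W_F$. Hence (\ref{eq:new}) becomes $f(F)$ times the determinant of these eleven linear forms on $W/W_F$. In particular, (\ref{eq:new}) lies in $P$.

We shall need fifteen nets $U_{jk}$, one for each pair of points. Put
\[
d_1=[234],\quad d_2=-[134],\quad d_3=[124],\qquad F_a=d_a\,[a56].
\]
These three forms span the net $U_{56}$. We have $\sum d_ap_a=[123]p_4$, so $U_{56}$ also contains $[123][456]$. It vanishes when $p_5,p_6$ coincide in $\PP^2$, and when $p_1,\ldots,p_4$ are collinear. It does not vanish identically when another pair coincides. Permuting the points therefore gives fifteen distinct nets $U_{jk}$.

Let $c_a(p)$ be the bracket $[123]$ with $p_a$ replaced by $p$, so that $\sum c_a(p)p_a=[123]p$. The two identities just stated yield five syzygies of $U_{56}$:
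\begin{align}
u_a&=\det(p_a,p_4,e)\prod_{b\neq a}[b56] &&\text{for } e=e_1,e_2,e_3,\label{eq:syzA}\\
u_a&=c_a(p)\prod_{b\neq a}d_b &&\text{for } p=p_5,p_6.\label{eq:syzB}
\end{align}
Here $a,b\in\{1,2,3\}$. Since $F_a'=(x\times y)_a$, the three linear forms
\[
(G_1,G_2,G_3)\,\mapsto\,G_1'(e_1,e_b)+G_2'(e_2,e_b)+G_3'(e_3,e_b),\qquad b=1,2,3,
\]
are defined on $W$. Their wedge product satisfies (\ref{eq:omega}). With this choice, (\ref{eq:new}) is a $14\times14$-determinant that has three constant rows and one row for each of eleven cameras. For each other net $U_{jk}$ we transport these data by one permutation of the points. This preserves $\Sigma$, by Lemma~\ref{lem:classical}.

\begin{table}[ht]
\begin{tabular}{rrrr}
\toprule
$m$ & degree $30$ & degree $72$ & degrees $154$ to $165$\\
\midrule
4 & 0 & 1 & 0\\
5 & 1 & 35 & 0\\
6 & 6 & 490 & 0\\
10 & 252 & 457\,380 & 0\\
11 & 462 & 1\,557\,270 & 732\,421\,875\\
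12 & 792 & 4\,723\,719 & 8\,789\,062\,500\\
\bottomrule
\end{tabular}
\medskip
\caption{Numbers of minimal generators of $I_{m,6}$, as given by Theorem~\ref{thm:main}.}
\end{table}

\section{Generators for the Six-Point Ideal}

We order the four-element subsets of $\{1,\ldots,m\}$ by comparing their increasing lists entry by entry. The chains $\alpha_1\leq\alpha_2\leq\alpha_3$ index the standard monomials of degree three on the Grassmannian $\Gr(4,m)$. Their number is
\[
c(m)\,=\,\prod_{i=1}^4\prod_{j=1}^3\frac{m-i+j}{8-i-j}.
\]

\begin{thm}\label{thm:main}
For every $m$, the prime ideal $I_{m,6}$ is minimally generated by
\begin{enumerate}
\item the $\binom m5$ minors of size five of $Z$;
\item the $c(m)$ polynomials {\rm(\ref{eq:cramer})} with $\alpha_1\leq\alpha_2\leq\alpha_3$;
\item the $15\cdot5^{11}\binom m{11}$ determinants {\rm(\ref{eq:new})} given by a net $U_{jk}$, eleven cameras, and one of the five syzygies of that net for each of these cameras.
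\end{enumerate}
\end{thm}

We derive this from a statement about linear systems that also covers two views. Until the end of the proof of Theorem~\ref{thm:tame}, let $S$ be any polynomial ring, $V\subset S$ a five-dimensional space of forms of degree $\delta>0$, and $f$ an irreducible cubic on $V$. The ideals $P,\fd,J$ and the polynomials (\ref{eq:new}) are defined as before.

Let $B=\Sym V$, with $V$ in degree $\delta$. By a \emph{module} we mean a nonnegatively graded $B$-module $L$ with finite-dimensional pieces, for instance $S$. For a net $U$, let $H_j(U;L)$ be the homology of the Koszul complex $\wedge^\bullet U\otimes L$. Thus $H_1(U;S)$ consists of the syzygies modulo the Koszul syzygies. Each linear map $\nu:U\to V/U$ induces a map
\[
\partial_\nu:H_1(U;L)\to H_0(U;L)=L/UL,\qquad
\textstyle\sum F_a\otimes u_a\,\mapsto\,\sum\nu(F_a)u_a .
\]
The net $U$ is \emph{special} if $H_1(U;L)\neq0$. We call $L$ \emph{tame} if only finitely many nets are special and, for each of them, $\partial_\nu$ is injective for all $\nu\neq0$. In that case every pencil lies in a net that is not special. Hence a basis of any pencil is a regular sequence on $L$, and $H_j(U;L)=0$ for all nets $U$ and all $j\geq2$. The module $B$ is tame, as it has no special nets.

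\begin{thm}\label{thm:tame}
Suppose that $S$ is tame. For each special net $U$, choose homogeneous syzygies that minimally generate the $S$-module $H_1(U;S)$. The polynomials {\rm(\ref{eq:new})} formed from these syzygies minimally generate $P/J$.
\end{thm}

The proof rests on two lemmas. Let $M=L_1\otimes\cdots\otimes L_m$, where the $L_i$ are tame. This is a $\ZZ^m$-graded module over $B^{\otimes m}$, the coordinate ring of $m$ linear forms $z_1,\ldots,z_m$ on $V$. On the Grassmannian $G_s=\Gr(s,V)$ we have the tautological subbundle $\cU_s$, the quotient bundle $\cQ_s$, and $\cO(1)=\det\cQ_s$. Let $\cK_s$ be the Koszul complex on $G_s$ that has
\[
\wedge^j(\CC^m\otimes\cU_s)\otimes M\quad\text{in cohomological degree }-j.
\]
Its fiber at $U$ is the tensor product of the complexes $\wedge^\bullet U\otimes L_i$. For $s=1,2$, tameness implies that $\cK_s$ resolves a direct sum of vector bundles $\cE_s$, with fibers $\bigotimes_i L_i/UL_i$. We set
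\[
N_t\,=\,H^0\bigl(G_1,\cE_1(-t)\bigr).
\]
The $4\times4$-minors of $z_1,\ldots,z_m$ on $\cQ_1$ define maps $\wedge^4\CC^m\otimes N_{t-1}\to N_t$. We write $\overline N(M)$ for the cokernel when $t=3$, and $\HH$ for hypercohomology.

\begin{lem}\label{lem:global}
We have $N_0=M/\fd M$, and $\wedge^4\CC^m\otimes N_{t-1}\to N_t$ is surjective for $t=1,2$. There is a graded isomorphism
\[
\overline N(M)\,\cong\,\HH^{-5}\bigl(G_3,\cK_3(-1)\bigr),
\]
which is natural with respect to $B^{\otimes m}$-linear maps between such modules $M$.
\end{lem}

\begin{proof}
We recall the geometric construction of the Eagon--Northcott and Buchsbaum--Rim complexes \cite[Appendix B.2]{Laz}. Let $\cQ$ be a bundle of rank $r$ on a variety, with $m$ sections of $\cQ^*$. Let $\pi$ be the projection from the bundle of lines $\cL\subset\cQ$, and let $K$ be the Koszul complex of $\CC^m\otimes\cL\to\cO$. Then $R\pi_*K$ and $R\pi_*(K\otimes\cL^{-1})$ are represented by
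\begin{gather*}
\cdots\to\wedge^{r+1}\CC^m\otimes\cQ\otimes\det\cQ\to\wedge^r\CC^m\otimes\det\cQ\to\cO,\\
\cdots\to\wedge^{r+2}\CC^m\otimes\cQ\otimes\det\cQ\to\wedge^{r+1}\CC^m\otimes\det\cQ\to\CC^m\otimes\cO\to\cQ^*.
\end{gather*}
Both end in degree zero. They continue to the left with the symmetric powers of $\cQ$, and the differentials there are contraction with the $m$ sections. The inclusion of $\cO$ in the first complex is the natural map $\cO\to R\pi_*K$.

We apply this to $\cQ_s$ on the subvariety of $G_s\times\Spec B^{\otimes m}$ where all $z_i$ vanish on $\cU_s$, for $s=0,1,2$. Then we take the derived tensor product with $M$ over $B^{\otimes m}$. For $s=1,2$, this turns the structure sheaf into $\cK_s\simeq\cE_s$. In all three cases it turns $K$ into the pullback of $\cK_{s+1}$ to the variety of flags $U_s\subset U_{s+1}$. Every step below is graded and natural in $M$.

\smallskip\noindent
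\emph{Step 1.} The case $s=0$ gives $N_0=M/\fd M$. Next we claim that
\begin{equation}\label{eq:vanish}
H^k\bigl(G_1,\Sym^j\cQ_1\otimes\cE_1(-t)\bigr)=0
\quad\text{for } j,t\geq0,\ \ k\geq\max(t,1).
\end{equation}
The term of $\cK_1(-t)$ in degree $-i$ is a sum of copies of $\cO(-t-i)$ on $G_1=\PP^4$. It has $H^0$ only if $t=i=0$, and it has $H^4$ only if $4-i\leq t-1$. This proves (\ref{eq:vanish}) for $j=0$. Replacing $M$ by $M\otimes B$, with $m+1$ factors, replaces $\cE_s$ by $\bigoplus_j\Sym^j\cQ_s\otimes\cE_s$. This gives the claim for all $j$.

\smallskip\noindent
\emph{Step 2.} Let $\cT$ be the complex with $\wedge^{4+j}\CC^m\otimes\Sym^j\cQ_1\otimes\cE_1$ in degree $-j$, for $j\geq0$. The case $s=1$ gives an exact triangle
\[
\cT(1-t)\,\longrightarrow\,\cE_1(-t)\,\longrightarrow\,R\pi_*(\cE_2\otimes\cU_1^{\otimes t}).
\]
We compute the cohomology of the third term by projecting the flag variety to $G_2$, with fibers $\PP^1$. For $t=1,2,3$, its $k$th cohomology group is
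\[
0,\qquad H^{k-1}\bigl(G_2,\cE_2(-1)\bigr),\qquad H^{k-1}\bigl(G_2,\cU_2\otimes\cE_2(-1)\bigr),
\]
respectively. These vanish for $k\leq0$. Hence $N_t=\HH^0(\cT(1-t))$ for $t=1,2,3$.

For $t=1,2$, the terms of $\cT(1-t)$ have no higher cohomology, by (\ref{eq:vanish}). This proves the two surjections. It also shows that $\HH^k(\cT(-1))=0$ for $k\geq1$. The triangle for $t=2$, applied to $M\otimes B$, therefore gives
\begin{equation}\label{eq:shift}
H^k\bigl(G_1,\Sym^j\cQ_1\otimes\cE_1(-2)\bigr)\,\cong\,
H^{k-1}\bigl(G_2,\Sym^j\cQ_2\otimes\cE_2(-1)\bigr)
\end{equation}
for $k\geq1$. By (\ref{eq:vanish}), both sides vanish for $k\geq2$. The isomorphism is induced by the surjections $\cQ_1\to\cQ_2$ and $\cE_1\to\cE_2$ on the flag variety. So it commutes with contraction by the $z_i$.

\smallskip\noindent
\emph{Step 3.} The spectral sequence for $N_3=\HH^0(\cT(-2))$ has two rows, given by $H^0$ and $H^1$ of the terms. The first contributes the image of $\wedge^4\CC^m\otimes N_2$. By (\ref{eq:shift}), the second row is the complex
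\[
D_j\,=\,\wedge^{4+j}\CC^m\otimes H^0\bigl(G_2,\Sym^j\cQ_2\otimes\cE_2(-1)\bigr),\qquad j\geq0 .
\]
No higher differential enters or leaves its position $j=1$. Thus $\overline N(M)\cong H_1(D_\bullet)$.

Let $\cB$ be the Buchsbaum--Rim complex for $s=2$, tensored with $\cE_2(-2)$. Its term in degree $-2-j$ has global sections $D_j$ and no higher cohomology. Its two remaining terms contribute only to total degrees $\geq-1$. Hence $H_1(D_\bullet)=\HH^{-3}(G_2,\cB)$.

Put $\cL=\cU_3/\cU_2$. Then $\cB$ is the derived direct image of
\[
\cK_3\otimes\cL^{-1}\otimes(\det\cU_2)^2\,=\,\cK_3\otimes\cL^{-3}\otimes(\det\cU_3)^2 .
\]
The flag variety is a $\PP^2$-bundle over $G_3$ with relative canonical bundle $\cL^{-3}\otimes\det\cU_3$. So $\HH^{-3}(G_2,\cB)=\HH^{-5}(G_3,\cK_3\otimes\det\cU_3)$, as claimed.
\end{proof}

For a net $U$, let $H_{11}(U;M)$ be the eleventh homology of the fiber of $\cK_3$ at $U$. The K\"unneth formula expresses it as a sum over subsets $\beta\subseteq\{1,\ldots,m\}$:
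\begin{equation}\label{eq:kunneth}
H_{11}(U;M)\,=\,\bigoplus_{|\beta|=11}\ \bigotimes_{i\in\beta}H_1(U;L_i)\otimes\bigotimes_{i\notin\beta}H_0(U;L_i).
\end{equation}
The number eleven enters as $5+\dim G_3$.

\begin{lem}\label{lem:local}
There is a natural graded surjection
\[
\theta:\ \bigoplus_UH_{11}(U;M)\,\longrightarrow\,\overline N(M).
\]
It is bijective in every $\ZZ^m$-degree that has at most eleven nonzero entries.
\end{lem}

\begin{proof}
The higher homology sheaves of $\cK_3$ are supported on the finitely many nets that are special for some $L_i$. By Lemma~\ref{lem:global}, $\overline N(M)$ is the sum of the stalks of the fifth homology sheaf. Fix a net $U$, and trivialize $\cO(-1)$ near it. Let $(O,\fm)$ be the local ring of $G_3$ at $U$, and let $C$ be the stalk of $\cK_3$, indexed homologically. The ring $O$ is regular of dimension six. Its only nonzero local cohomology module is $E=H^6_\fm(O)$, the injective hull of $\CC$.

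On the punctured spectrum, $C$ has homology only in degree zero. The local cohomology sequence therefore gives
\begin{equation}\label{eq:local}
H_{11}(C\otimes E)\,=\,\HH^{-5}_\fm(C)\,\cong\,H_5(C).
\end{equation}
We define $\theta$ by composing (\ref{eq:local}) with the map induced by the socle $\CC\subset E$.

Near $U$, nets are graphs of maps $\nu$ from $U$ to a complement, and the Koszul differential is affine-linear in $\nu$. Split off the contractible summands in each graded piece of the $i$th factor of $C$. What remains is a complex
\[
H_1(U;L_i)\otimes O\,\longrightarrow\,H_0(U;L_i)\otimes O
\]
with entries in $\fm$ and with linear part $\partial_\nu$. We replace $C$ by the tensor product of these complexes. Each $H_1(U;L_i)$ lives in positive degrees. So $C_{12}$ vanishes in all $\ZZ^m$-degrees with at most eleven nonzero entries, and $\theta$ is injective there.

For surjectivity, let $C^{\rm lin}$ be the linear part of $C$, a complex over the polynomial ring ${\rm gr}\,O$. We grade it by giving the variables degree one and the generators of $C_j^{\rm lin}$ degree $j$. By tameness, its fibers at $\nu\neq0$ have homology only in degree zero. The argument for (\ref{eq:local}) gives a graded isomorphism
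\[
H_{11}(C^{\rm lin}\otimes E')\,\cong\,H_5(C^{\rm lin}),\qquad E'=H^6_\fm({\rm gr}\,O).
\]
The right side lives in degrees $\geq5$. The module $E'$ lives in degrees $\leq-6$, and its part of degree $-6$ is the socle. So the left side is concentrated in degree $5$. In other words, every homogeneous cycle in $C_{11}^{\rm lin}\otimes E'$ whose coefficients are not in the socle is a boundary.

Now filter $E$ by the submodules $E_k=(0:_E\fm^k)$. The associated graded module is $E'$. Consider a cycle in $C_{11}\otimes E_k$ with $k\geq2$. Its leading term is a cycle of $C^{\rm lin}\otimes E'$, and hence a boundary. Subtracting the boundary of a lift, we get a homologous cycle in $C_{11}\otimes E_{k-1}$. By induction we reach the socle $E_1$. Thus $\theta$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Take $M=R$. Then $N_0=R/\fd$, and $P/\fd$ consists of the sections of $\cE_1$ that vanish along the reduced divisor $\Sigma$. Hence $P/\fd=fN_3$. By Lemma~\ref{lem:global}, the image of $\wedge^4\CC^m\otimes N_2$ in $N_3$ is generated by the products of three $4\times4$-minors. In the fiber over $F$, the Cramer vector $F_\alpha$ is $F$ times such a minor. So multiplication by $f$ takes these products to the polynomials (\ref{eq:cramer}), and it induces an isomorphism
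\[
\overline N(R)\,\cong\,P/J.
\]
By naturality, $\theta$ is $R$-linear. The minimal generators of (\ref{eq:kunneth}) are the tensors $u^1\otimes\cdots\otimes u^{11}$ of chosen syzygies, placed in the factors $\beta$. The map $\theta$ is bijective in their degrees and in all smaller $\ZZ^m$-degrees. Hence their images minimally generate $P/J$. It remains to identify each image with a nonzero scalar multiple of (\ref{eq:new}). We do this for a universal syzygy.

Fix $U$ and $\beta$, and consider the module
\[
\Omega\,=\,(Bw_1\oplus Bw_2\oplus Bw_3)\big/B\cdot\textstyle\sum F_aw_a,\qquad\deg w_a=0 .
\]
For a net $U'$, the homology $H_j(U';\Omega)=\Tor_j^B(B/U'B,\Omega)$ is computed by the map $B/U'B\to(B/U'B)^3$ with entries $F_1,F_2,F_3$. This map is injective unless $U'=U$. The module $H_1(U;\Omega)\cong B/UB$ is generated by $\sigma=\sum F_a\otimes w_a$, and $\partial_\nu\sigma=(\nu F_1,\nu F_2,\nu F_3)$. Since $B/UB$ is a domain, $\Omega$ is tame.

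Let $M_\beta$ have the factor $\Omega$ for $i\in\beta$ and the factor $B$ otherwise. By Lemma~\ref{lem:local}, the part of $\overline N(M_\beta)$ of total degree $11\delta$ is spanned by $\theta(\sigma^{\otimes\beta})$.

The part of $\Omega/F\Omega$ of degree $\delta$ is $W/W_F$. These spaces form a bundle $\cW$ of rank $11$ on $\PP(V)$, with $\det\cW=\cO(3)$. The inclusion $\wedge^{11}\cW\subset\cW^{\otimes11}\subset\cE_1$ is a nonzero element $\Delta$ of $N_3$ for $M_\beta$. It has degree $11\delta$, while products of three minors have degree $12\delta$. Hence $\Delta$ is nonzero in $\overline N(M_\beta)$. So it is a nonzero multiple of $\theta(\sigma^{\otimes\beta})$.

A syzygy $u$ defines a $B$-linear map $\Omega\to S$, $w_a\mapsto u_a$. Thus $u^1,\ldots,u^{11}$ define a map $M_\beta\to R$. It takes $\sigma^{\otimes\beta}$ to $u^1\otimes\cdots\otimes u^{11}$. It takes $\Delta$ to the determinant of the eleven forms $\rho^{(i_k)}_{u^k}$ on $\cW$. We saw in Section~2 that $f$ times this determinant is the class of (\ref{eq:new}). The naturality of $\theta$ completes the proof.
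\end{proof}

We return to the spaces $V$ and $V'$ of Section~2 and verify tameness. We begin with $V'\subset S'=\CC[x,y]$. Consider the following fifteen surfaces in $\PP^2\times\PP^2$, where $\ell_{ij}$ is the line through $e_i$ and $e_j$:
\begin{equation}\label{eq:surfaces}
\{x=y\},\qquad\{x=e_i\},\qquad\{y=e_i\},\qquad\ell_{ij}\times\ell_{ij}.
\end{equation}
The restrictions of $U_{56}$, $U_{i5}$, $U_{i6}$ and $U_{kl}$ vanish on these, respectively, where $\{i,j,k,l\}=\{1,2,3,4\}$. Up to permuting the frame and swapping $x$ with $y$, there are three cases. Table~\ref{tab:nets} lists a basis of each net and a syzygy. It also lists a basis $g_1,g_2$ for the restriction of $V'$ to the surface. In particular, only one net vanishes on each surface.

\begin{table}[ht]
\small
\begin{tabular}{cccc}
\toprule
 & $x=y$ & $x_2=x_3=0$ & $x_3=y_3=0$\\
\midrule
$F_1$ & $x_2y_3-x_3y_2$ & $x_2(y_1-y_3)$ & $x_3(y_1-y_2)$\\
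$F_2$ & $x_3y_1-x_1y_3$ & $x_3(y_1-y_2)$ & $y_3(x_1-x_2)$\\
$F_3$ & $x_1y_2-x_2y_1$ & $x_2y_3-x_3y_2$ & $x_3y_2-x_2y_3$\\
\midrule
$u_1$ & $x_1$ & $y_3(y_2-y_1)$ & $y_2(x_2-x_1)$\\
$u_2$ & $x_2$ & $y_2(y_1-y_3)$ & $x_2(y_1-y_2)$\\
$u_3$ & $x_3$ & $(y_1-y_2)(y_1-y_3)$ & $(x_1-x_2)(y_1-y_2)$\\
\midrule
$g_1$ & $x_1(x_2-x_3)$ & $x_1y_2$ & $x_1y_2$\\
$g_2$ & $x_2(x_1-x_3)$ & $x_1y_3$ & $x_2y_1$\\
\bottomrule
\end{tabular}
\medskip
\caption{\label{tab:nets}The three types of special nets in $V'$.}
\end{table}

\begin{lem}\label{lem:reduced}
The ring $S'$ is tame for $V'$. Its special nets are the fifteen nets of the surfaces {\rm(\ref{eq:surfaces})}. For the diagonal, $H_1$ is minimally generated by the syzygies $x$ and $y$. For the others it is generated by the syzygy $u$ in Table~\ref{tab:nets}. Moreover, a basis of $V'$ is algebraically independent.
\end{lem}

\begin{proof}
Embed $\PP^2\times\PP^2$ in $\PP^8$ as the matrices of rank one. The system $V'$ defines the projection from the span $\Lambda\cong\PP^3$ of the four points $e_i\otimes e_i$. The $2\times2$-minors of $\sum t_i\,e_i\otimes e_i$ generate $\langle t_it_j:i\neq j\rangle$. So $\Lambda$ meets $\PP^2\times\PP^2$ in four reduced points.

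Suppose that an irreducible curve of bidegree $(a,b)$ is contracted by the projection. It lies in a $\PP^4$ that contains $\Lambda$ as a hyperplane. Hence it passes through exactly $a+b$ of the four points. If $a+b=1$, it lies in some $\{x=e_i\}$ or $\{y=e_i\}$. If $a+b=2$, then $a=b=1$, and it lies in some $\ell_{ij}\times\ell_{ij}$. If $a+b\geq3$, neither of its images in $\PP^2$ lies on a line, so $a=b=2$. The curve is then the graph of an isomorphism between two smooth conics. That isomorphism extends to a projective transformation fixing the frame, so the curve lies in the diagonal.

Thus all contracted curves lie in the surfaces (\ref{eq:surfaces}). The projection to $\PP^4$ is therefore generically finite, which proves the last assertion. If a net vanishes on an irreducible surface, then that surface is mapped into a line. Its general point lies on a contracted curve, so it is one of (\ref{eq:surfaces}). The loci $x=0$ and $y=0$ have codimension three in $\CC^6$. Hence exactly fifteen nets are special. Each generates an ideal $\fa$ of height two with a unique minimal prime $\fp$ of height two.

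For the diagonal, $\fa=\fp$. In the other two cases $\fp$ is generated by two variables, and $u$ is the vector of signed minors of the $3\times2$-matrix that expresses $F_1,F_2,F_3$ in them. Since $u\neq0$ modulo $\fp$, the ideals $\fa$ and $\fp$ agree at $\fp$. So $\fp/\fa$ has codimension at least three. By \cite[Theorem~1.6.16]{BH},
\[
H_1(U;S')\,\cong\,\Ext^2(S'/\fa,S')(-3,-3)\,\cong\,\Ext^2(S'/\fp,S')(-3,-3).
\]
This is a shifted canonical module of $S'/\fp$, so it is torsion-free of rank one over that ring. For the diagonal, the Hilbert--Burch resolution shows that $x$ and $y$ are its minimal generators. In the other two cases it is cyclic, generated by a syzygy with entries of bidegree $(0,2)$ and $(1,1)$, respectively. Koszul syzygies vanish modulo $\fp$, so $u$ is such a generator.

By torsion-freeness, $\partial_\nu$ is injective as soon as $\partial_\nu u\neq0$ modulo $\fp$. On the surface we have $\partial_\nu u=g_1h_1+g_2h_2$, where $h_1,h_2$ are linear combinations of $u_1,u_2,u_3$. The $u_a$ are linearly independent there, so $h_1=h_2=0$ only if $\nu=0$. Suppose that $g_1h_1+g_2h_2=0$.

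In the first case, $g_1,g_2$ are coprime quadrics and $h_1,h_2$ are linear, so $h_1=h_2=0$. In the second case, $(h_1,h_2)=h\cdot(y_3,-y_2)$ for a linear form $h$. As $u$ vanishes at $y=e_2,e_3,e_4$, so does $h$, and hence $h=0$. In the third case, $(h_1,h_2)$ is a scalar multiple of $(g_2,-g_1)$. The scalar is zero because $u$ vanishes at $x=y=(1,1,0)$.
\end{proof}

\begin{lem}\label{lem:six}
The ring $S=\CC[p_1,\ldots,p_6]$ is tame for $V$, with special nets $U_{jk}$. The five syzygies {\rm(\ref{eq:syzA})} and {\rm(\ref{eq:syzB})} minimally generate $H_1(U_{56};S)$.
\end{lem}

\begin{proof}
A plane configuration with no frame lies in the union of a line and a point. So the sextuples with no frame have codimension three in $\CC^{18}$, as do those with a zero vector. The open set where $p_1,\ldots,p_4$ form a frame is isomorphic to $\GL_3\times(\CC^*)^3\times\CC^6$. On it, each $F\in V$ equals $F'(x,y)$ times a unit that does not depend on $F$.

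We apply Lemma~\ref{lem:reduced} on this open set and on its translates under permutations of the points. It follows that the special nets are the $U_{jk}$. It also follows that $\fa=\langle U_{56}\rangle$ has exactly two minimal primes of height two. They are the ideals $\fp$ and $\fq$ of maximal minors of $(p_5\,p_6)$ and $(p_1\,p_2\,p_3\,p_4)$. At both primes, $\fa$ is reduced and $\partial_\nu$ is injective for $\nu\neq0$.

The kernel of $S/\fa\to S/\fp\oplus S/\fq$ has codimension at least three. Its cokernel $S/(\fp+\fq)$ has codimension four. With the $\ZZ^6$-grading, this gives
\[
H_1(U_{56};S)\,\cong\,\bigl(\Ext^2(S/\fp,S)\oplus\Ext^2(S/\fq,S)\bigr)(-3,\ldots,-3).
\]
The only associated primes of this module are $\fp$ and $\fq$. Hence $\partial_\nu$ is injective for $\nu\neq0$, and $S$ is tame.

The Hilbert--Burch resolution of $\fq$ has three relations of degree $(1,1,1,1,0,0)$. That of $\fp$ has two, of degrees $(0,0,0,0,1,2)$ and $(0,0,0,0,2,1)$. So $H_1$ has five minimal generators. They are syzygies with entries of degrees
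\[
(1,1,1,1,2,2)\ \text{(three times)},\qquad(2,2,2,2,1,0),\qquad(2,2,2,2,0,1).
\]
These degrees are pairwise incomparable, and they are the degrees of (\ref{eq:syzA}) and (\ref{eq:syzB}). It suffices to show that our syzygies are linearly independent in $H_1$. Koszul syzygies have entries in $\fp\cap\fq$. But the first entry of (\ref{eq:syzA}) lies outside $\fq$ for every nonzero $e\in\CC^3$, and that of (\ref{eq:syzB}) lies outside $\fp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tame} and Lemma~\ref{lem:six}, the polynomials in (3) minimally generate $P/J$. The minors in (1) are nonzero and involve distinct sets of five cameras, so they minimally generate $\fd$.

A linear combination of the polynomials (\ref{eq:cramer}) vanishes in $R/\fd=N_0$ if and only if it vanishes in the fiber of $\cE_1$ over a general $F\in\PP(V)$. There (\ref{eq:cramer}) equals $f(F)$ times a product of three maximal minors of the $m\times4$-matrix given by a basis of $V/\CC F$. The map $\Spec S\to V^*$ is dominant by Lemma~\ref{lem:reduced}. So, for general $F$, the entries of that matrix are algebraically independent in the fiber. Hence the linear relations are exactly those in the Pl\"ucker ring of $\Gr(4,m)$, and the polynomials in (2) minimally generate $J/\fd$.

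The degrees increase strictly from (1) to (2) to (3). Therefore the union of the three sets is a minimal generating set of $P=I_{m,6}$.
\end{proof}

\begin{cor}\label{cor:threshold}
For $m\leq10$ the classical ideal $J$ is prime. For $m\geq11$ it defines a nonreduced subscheme of $(\PP^2)^{6m}$.
\end{cor}

\begin{proof}
The first claim is part of Theorem~\ref{thm:main}. For $m=11$, Lemma~\ref{lem:local} gives $P/J\cong\bigoplus_UH_1(U;S)^{\otimes11}$. Thus $J$ differs from its radical $P$ at every point where $p_5$ and $p_6$ coincide in all views. For $m>11$, extend such a point by repeating the last view. Identifying the views $11,\ldots,m$ defines a retraction onto the ring for eleven views, and it takes $J$ into $J$. The ideal $P$ for eleven views is contained in that for $m$ views. So equality of $J$ and $P$ at the extended point would imply equality at the original one.
\end{proof}

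\section{Two Cameras, More Points, and No Frame}

We now consider $n\geq4$ point pairs $(x_i,y_i)$ in two views. The variety $\Gamma_{2,n}$ consists of the data on which some nonzero singular bilinear form $F$ vanishes. Indeed, the forms of rank two are the fundamental matrices of camera pairs \cite[\S9]{HZ}. As after (\ref{eq:P}), a polynomial that lies in $\langle F^{(1)},\ldots,F^{(n)}\rangle$ for all $F$ of rank two also does so for all $F$ of rank one.

The \emph{classical two-view ideal} comes from the $n\times9$-matrix with rows $x_i\otimes y_i$. It is generated by the $9\times9$-minors, of degree $18$, and by the polarized $3\times3$-determinant evaluated at triples of Cramer vectors, of degree $48$. It cuts out $\Gamma_{2,n}$ as a set, by the argument for Proposition~\ref{prop:set}.

Suppose that $x_1,\ldots,x_4$ and $y_1,\ldots,y_4$ are frames. We move the first to the standard frame by
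\begin{equation}\label{eq:normalize}
x\,\mapsto\,\left(\frac{[x\,x_2x_3]}{[x_4x_2x_3]},\,\frac{[x_1x\,x_3]}{[x_1x_4x_3]},\,\frac{[x_1x_2\,x]}{[x_1x_2x_4]}\right),
\end{equation}
and likewise the second. This identifies the corresponding open subset of $\Gamma_{2,n}$ with $\PGL_3\times\PGL_3\times\Gamma_n'$. The \emph{normalized image variety} $\Gamma'_n\subseteq(\PP^2\times\PP^2)^{n-4}$ consists of the data on which a nonzero singular form in $V'$ vanishes.

\begin{thm}\label{thm:two}
The prime ideal of $\Gamma_n'$ is minimally generated by
\[
\binom{n-4}{5}\,+\,c(n-4)\,+\,2062\binom{n-4}{11}
\]
polynomials. They are the minors of $Z$ and the polynomials {\rm(\ref{eq:cramer})} with $\alpha_1\leq\alpha_2\leq\alpha_3$, both formed from $V'$, and the polynomials {\rm(\ref{eq:new})} for the syzygies in Lemma~\ref{lem:reduced}. After the substitution {\rm(\ref{eq:normalize})}, they define $\Gamma_{2,n}$ as a scheme wherever the four chosen pairs form frames in both views. The classical two-view ideal does so if and only if $n\leq14$.
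\end{thm}

\begin{proof}
A general singular form in $V'$ has rank two, so it is irreducible. Hence the ideal of $\Gamma_n'$ is the ideal $P$ for $S'$, $V'$ and $m=n-4$. The proof of Theorem~\ref{thm:main} applies, with Lemma~\ref{lem:reduced} in place of Lemma~\ref{lem:six}. For each set of eleven pairs, the diagonal contributes $2^{11}$ generators, and the other fourteen surfaces contribute one each. The second assertion follows from the product decomposition above.

The classical two-view ideal is invariant under $\GL_3\times\GL_3$, so it is enough to restrict it to the standard frames. It is also unchanged by invertible row operations on the $n\times9$-matrix. In a basis that extends one of $V'$, such operations make the matrix block diagonal, with blocks the $4\times4$ identity and $Z$. Its Cramer vectors are then the $\pm F_\alpha$ and vectors with entries in $\fd$. So the restricted ideal is $J$. This equals $P$ for $n-4\leq10$. Otherwise it defines a nonreduced scheme, by the proof of Corollary~\ref{cor:threshold}.
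\end{proof}

The diagonal has a familiar meaning here. The normalized pairs satisfy $x_i=y_i$ exactly when the two views differ by a homography. This happens for planar scenes, and for cameras with a common center. For fifteen pairs, the classical equations are thus nonreduced along the best known degenerate case of two-view geometry.

One equation for fifteen pairs can be written without choosing a frame.

\begin{exmp}
Let $W$ be the $18$-dimensional space of forms $G=\sum_bQ_b(x)y_b$ of bidegree $(2,1)$. Regard the quadrics $Q_b$ as symmetric matrices. Write $D(Q,Q',Q'')$ for the coefficient of $t_1t_2t_3$ in $\det(t_1Q+t_2Q'+t_3Q'')$, and put
\[
\omega(G,G',G'')\,=\,\sum_{\tau}{\rm sign}(\tau)\,D(Q_{\tau1},Q'_{\tau2},Q''_{\tau3}),
\]
summed over the permutations of $\{1,2,3\}$. This form is alternating and invariant under $\SL_3\times\SL_3$. For a bilinear form $F$, let $W_F$ be spanned by the products of $F$ with the three coordinates of $x$. The value of $\omega$ on these products is an invariant cubic in $F$. At the identity matrix it is $1+3\cdot\frac12+2\cdot\frac14=3$, so it equals $3\det F$.

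Let $\rho_i$ be evaluation at the $i$th pair. Then $\Phi=\omega\wedge\rho_1\wedge\cdots\wedge\rho_{15}$ is a polynomial of degree $45$. If $F$ vanishes at all fifteen pairs, then $\Phi$ equals $3\det F$ times the determinant of the $\rho_i$ on $W/W_F$. Hence $\Phi\in I_{2,n}$ for $n\geq15$. But $\Phi$ is nonzero at fifteen general zeros of a nonsingular $F$, so it is not in the ideal of $9\times9$-minors. Since $45<48$, it is not in the classical two-view ideal.
\end{exmp}

The full ideal $I_{2,n}$ remains unknown. In the space of all bilinear forms, some pencils have a common factor and the special nets move in families. Our arguments do not cover that situation. For $n\geq7$ points in arbitrarily many views, the generators of $I_{m,n}$ are unknown as well.

\end{document}
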